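\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: {\em #2}.}

\title[Jump fronts in flux--saturated Keller--Segel models]
{Jump fronts in porous-media flux--saturated Keller--Segel models:
a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K59, 35K65, 35B50, 92C17}
\keywords{Flux saturation, Keller--Segel, mass coordinates, moving fronts,
maximum principle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arias, Campos and Soler on regular
solutions of the dual problem for a one-dimensional flux--saturated
Keller--Segel system, and of the resulting existence of solutions with two jump
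fronts. We write the dual equation for the pressure and replace the infinite
boundary slopes by finite ones. Every estimate that is specific to the problem
then comes from inspecting a maximum or a minimum. No artificial viscosity,
Bernstein computation, energy estimate or weak trace is needed. The proof uses
less about the flux, and gives the saturation condition at the boundary
pointwise, at every positive time.
\end{abstract}
\maketitle

\section{Introduction}

A diffusion mechanism is flux--saturated when the velocity that it induces stays
bounded however steep the density becomes \cite{Ro}. A population that spreads
in this way can keep a jump at the edge of its support. In chemotaxis, where
such mechanisms were proposed in \cite{BBNS}, the motion of the jump results
from a competition between spreading and attraction. Our purpose is to construct
these moving fronts by elementary means for the system
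\begin{equation}\label{s}
u_t=\big(u\,\Phi(u^{m-1}u_x)-a\,u\,S_x\big)_x,\qquad -S_{xx}=u,
\qquad x\in\R,\ t>0.
\end{equation}
Here $u$ is the cell density, $S$ is the chemoattractant, $a>0$ and $m\ge0$.
Arias, Campos and Soler \cite{ACS} studied \eqref{s} under the hypotheses
\begin{equation}\tag{$H_1$}\label{H1}
\Phi\in C^2(\R)\ \text{is odd},\qquad \Phi'>0,\qquad
\lim_{y\to+\infty}\Phi(y)=c\in(0,\infty),
\end{equation}
and $\Phi'(y)=O(y^{-\alpha-1})$ at infinity, with $\alpha\ge2$. We assume
\eqref{H1} throughout. Of the decay condition we keep only the consequence
\begin{equation}\tag{$H_2$}\label{H2}
\int_0^\infty y\,\Phi'(y)\,dy<\infty .
\end{equation}

\begin{remark}\label{rg}
Let $g=\Phi^{-1}:(-c,c)\to\R$. The substitution $r=\Phi(y)$ shows that
\eqref{H2} means exactly $\int_0^c g(r)\,dr<\infty$.
\end{remark}

The main theorem of \cite{ACS}, Theorem 2.1 there, solves the dual problem
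obtained by writing \eqref{s} in the mass coordinate. Its proof follows the
scheme that Carrillo, Caselles and Moll \cite{CCM} devised for the relativistic
heat equation, and that Calvo, Campos, Caselles, S\'anchez and Soler
\cite{CCCSS} extended to porous-media fluxes. One adds a viscosity
$\varepsilon v_{\eta\eta}$, perturbs the boundary condition by a power of
$\varepsilon$, and builds an $\varepsilon$--dependent supersolution. There
follow an energy estimate, a localized Bernstein computation, and a separate
bound on $\varepsilon v_\eta^2$ to close that computation. The limit satisfies
the boundary condition in the sense of weak traces. For a general flux, the
argument in \cite{ACS} also draws on the concavity of $\Phi$ on $(0,\infty)$
and on a lower bound for $\Phi'$.

We proceed differently, and obtain the following results.
\begin{enumerate}
\item {\em The dual problem:} Theorem \ref{dual} contains
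\cite[Theorem 2.1]{ACS}. Its proof rests on two observations about the pressure
$P=u^{m+1}/(m+1)$. First, if the slope of $P$ is large at some point, then it
is large all the way from that point to the boundary. As $P$ is bounded, this
is an interior gradient estimate. Second, $P_t\ge-C/t$. This is a one-sided
Lipschitz bound for the flux, and it carries the boundary condition to the
limit. Neither observation uses quantitative information on $\Phi$.
\item {\em Moving fronts:} Theorem \ref{fronts} contains the existence theorem
for solutions of \eqref{s} with two fronts, which is proved in
\cite[Section 3]{ACS}, together with the law for the length of their support.
\end{enumerate}
From outside we use only the textbook facts on uniformly parabolic equations
that are stated in the Appendix. The traveling waves and the entropy
formulation discussed in \cite{ACS} are separate matters, which we do not treat.

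Both observations have classical models. The first is a simple case of the lap
number principle of Sturm, Matano and Angenent \cite{Ma,An}, and we prove it
directly. Intersection counting has been used for gradient bounds by
Clutterbuck \cite{Cl} and, for a curvature flow with unbounded boundary slopes,
by Lou, Wang and Yuan \cite{LWY}. The second is an estimate of
Aronson--B\'enilan and B\'enilan--Crandall type \cite{AB,BC}, obtained as usual
from a quadratic term in the equation for the time derivative; see also
\cite{BF}. Our barrier is a variant of the one in \cite{ACS}, and the return to
the original variables follows \cite{CCM,ACS}. The contribution of this paper
is to see that these devices apply to the pressure and replace the whole
viscous scheme.

\section{The dual problem}

Let $M$ be the total mass, let $\varphi(t,\eta)$ be the point that has mass
$\eta\in(0,M)$ to its left, and let $v=\varphi_\eta=1/u(t,\varphi)$. Formally,
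a solution of \eqref{s} with vertical fronts corresponds to a solution of
\begin{equation}\label{d}
v_t=\Big[\Phi\Big(\frac{v_\eta}{v^{2+m}}\Big)\Big]_\eta-a,
\qquad t>0,\ \eta\in(0,M),
\end{equation}
\begin{equation}\label{cc}
\Phi\Big(\frac{v_\eta}{v^{2+m}}\Big)=-c\ \text{ at }\eta=0,\qquad
\Phi\Big(\frac{v_\eta}{v^{2+m}}\Big)=c\ \text{ at }\eta=M.
\end{equation}
The correspondence is justified in Section 3. We introduce the pressure, its
slope and the flux,
\[
P=\frac{v^{-(m+1)}}{m+1},\qquad p=P_\eta=-\frac{v_\eta}{v^{2+m}},\qquad
z=\Phi(p).
\]
Then \eqref{d} reads $v_t=-z_\eta-a$ or, equivalently,
\begin{equation}\label{P}
P_t=k(P)\,(z_\eta+a),\qquad k(P)=\big((m+1)P\big)^\gamma,\qquad
\gamma=\frac{m+2}{m+1}>1,
\end{equation}
and \eqref{cc} says that $z=c$ at $\eta=0$ and $z=-c$ at $\eta=M$. Both $k$ and
$k'$ are positive and increasing on $(0,\infty)$.

\begin{theorem}\label{dual}
Let $v_0\in W^{1,\infty}(0,M)$ with $v_0\ge\sigma_1>0$. There exist
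$T\in(0,\sigma_1/a)$, $C>0$ and a solution
\[
v\in C^2\big((0,T)\times(0,M)\big)\cap C\big([0,T]\times(0,M)\big)
\]
of \eqref{d} with $v(0,\cdot)=v_0$ such that, in $(0,T)\times(0,M)$,
\begin{gather}
\sigma_1-at\le v\le C,\qquad
-\frac C\eta\le v_\eta\le\frac C{M-\eta},\label{e1}\\
0<c-z\le\frac{C\eta}t,\qquad 0<c+z\le\frac{C(M-\eta)}t.\label{e2}
\end{gather}
In particular, \eqref{cc} holds as a limit for every $t\in(0,T)$. If $\Phi$ is
$C^\infty$, then $v$ is $C^\infty$ in $(0,T)\times(0,M)$.
\end{theorem}

\begin{proof}
Let $P_0$ be the pressure of $v_0$, and let $\bar P$ be the pressure of the
constant $\sigma_1/2$. Put
\[
\delta=\tfrac14\min P_0,\qquad L_0=\|P_0'\|_\infty,\qquad K=2ak'(\bar P).
\]
For an odd integer $j\geq1$ consider
\[
h(\eta)=\int_0^\eta g\big(c\,(1-2s/M)^j\big)\,ds,\qquad 0\le\eta\le M.
\]
By Remark \ref{rg}, $h$ is continuous. It is concave, it vanishes at both ends,
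and
\[
h'(0^+)=+\infty,\qquad h'(M^-)=-\infty,\qquad \Phi'(h')\,h''\ge-2cj/M.
\]
Its maximum $\frac M2\int_0^1g(cs^j)\,ds$ tends to $0$ as $j\to\infty$, by
dominated convergence. We fix $j$ such that $0\le h\le\delta$, and set
\[
\Lambda=\frac{4cj\,k(\bar P)}M,\qquad
T=\min\Big\{\frac{\sigma_1}{4a},\frac\delta\Lambda\Big\}.
\]
Below, $n$ is a large integer, $N=ne^{KT}$, and $C$ denotes constants that do
not depend on $n$.

\step{1}{Finite boundary slopes}
Let $\Phi_n$ be the convolution of $\Phi$ with an even mollifier, of radius at
most $1/n$ and so small that $\Phi_n'\le2\Phi'$ on $[-2N,2N]$. Then $\Phi_n$ is
smooth and odd, $\Phi_n'>0$, $|\Phi_n|<c$, $\Phi_n(n)\to c$, and
$\Phi_n\to\Phi$ in $C^2_{\rm loc}(\R)$.

Choose $f_n\in C_c^\infty(n^{-2},M-n^{-2})$ with $|f_n|\le L_0$ and
$f_n\to P_0'$ in $L^1$. Let $\chi$ be smooth and nonincreasing on $[0,\infty)$,
with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Define $P_{0,n}$ by
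\begin{equation}\label{init}
P_{0,n}(0)=P_0(0),\qquad
P_{0,n}'(\eta)=n\chi(n^2\eta)+f_n(\eta)-n\chi\big(n^2(M-\eta)\big).
\end{equation}
The three terms have disjoint supports, and $P_{0,n}\to P_0$ uniformly. For
large $n$ we thus have $|P_{0,n}'|\le n$, $P_{0,n}\ge3\delta$ and
$v_{0,n}\ge3\sigma_1/4$, where $v_{0,n}$ is the function with pressure
$P_{0,n}$. We consider
\begin{equation}\label{Pn}
P_t=k(P)\big(\Phi_n'(P_\eta)P_{\eta\eta}+a\big),\qquad
P_\eta(t,0)=n,\quad P_\eta(t,M)=-n,\quad P(0,\cdot)=P_{0,n}.
\end{equation}
After modifying the coefficients outside the rectangle
$R=[\delta/2,2\bar P]\times[-2N,2N]$, we obtain a solution on $[0,T]$ from (A)
in the Appendix. It solves \eqref{Pn} on the largest interval
$[0,\tau]\subset[0,T]$ during which $(P,P_\eta)\in R$, and $\tau>0$. Until the
limit is taken, $P,v,p$ and $z=\Phi_n(p)$ refer to this solution. With
$A=k(P)\Phi_n'(p)>0$, differentiation in $\eta$ gives
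\begin{equation}\label{p}
p_t=\big(Ap_\eta+ak(P)\big)_\eta=Ap_{\eta\eta}+A_\eta p_\eta+ak'(P)\,p .
\end{equation}

\step{2}{$L^\infty$ bounds}
If $f_t\ge-\lambda$ wherever $f(t,\cdot)$ attains its minimum, then
$\min f(t,\cdot)\ge\min f(0,\cdot)-\lambda t$. Indeed, for $\epsilon>0$ the
function $f+(\lambda+\epsilon)t$ cannot attain its space--time minimum at a
positive time. We use this fact twice.

A minimum of $v(t,\cdot)$ is a maximum of $P(t,\cdot)$, and it is interior
because $p(t,0)>0>p(t,M)$. At such a point
$v_t=-\Phi_n'(0)P_{\eta\eta}-a\ge-a$. Hence
\begin{equation}\label{low}
v\ge\min v_{0,n}-at\ge\sigma_1/2,\qquad\text{and so}\qquad P\le\bar P.
\end{equation}
A minimum of $P(t,\cdot)-h$ is interior because of the infinite slopes of $h$.
At such a point $h'=p\in[-2N,2N]$ and $P_{\eta\eta}\ge h''$. Since $h''\le0$,
\[
P_t\ge k(P)\,\Phi_n'(h')\,h''\ge2k(\bar P)\,\Phi'(h')\,h''\ge-\Lambda .
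\]
Therefore $P\ge P-h\ge2\delta-\Lambda t\ge\delta$.

As $0<ak'(P)<K$, equation \eqref{p} shows that, for $t>0$,
\begin{equation}\label{ext}
\begin{aligned}
p_t&<Kp&&\text{at a positive interior local maximum of }p(t,\cdot),\\
p_t&>0&&\text{at a positive interior local minimum of }p(t,\cdot).
\end{aligned}
\end{equation}
The same holds for $-p$. By the first line, $e^{-Kt}|p|$ attains its maximum on
the parabolic boundary, so that $|p|\le ne^{Kt}$. We have shown that $(P,p)$
stays in the interior of $R$. Hence $\tau=T$, and
\begin{equation}\label{bounds}
\delta\le P\le\bar P,\qquad |p|\le ne^{Kt}\qquad\text{in }[0,T]\times[0,M].
\end{equation}

\step{3}{An interior gradient bound}
We show that a large slope cannot be cut off from the boundary.

\begin{lemma}\label{lap}
Let $L_0<L<n$. If $p(t,\eta)\ge2Le^{Kt}$, then $p(t,\cdot)>L$ on $[0,\eta]$.
\end{lemma}

\begin{proof}
Otherwise the compact set of triples $(t,\eta_1,\eta_2)\in[0,T]\times[0,M]^2$
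with
\begin{equation}\label{bad}
\eta_1\le\eta_2,\qquad p(t,\eta_1)\le L,\qquad p(t,\eta_2)\ge2Le^{Kt}
\end{equation}
is not empty. Take such a triple with $t$ minimal. Then $t>0$, because by
\eqref{init} the function $p(0,\cdot)$ exceeds $L_0$ only in $[0,n^{-2}]$,
where it is nonincreasing.

Move $\eta_1$ to a minimum point of $p(t,\cdot)$ on $[0,\eta_2]$, and then move
$\eta_2$ to a maximum point of $p(t,\cdot)$ on $[\eta_1,M]$. This preserves
\eqref{bad}. Since $p(t,0)=n>L$ and $p(t,M)<0$, neither point is an endpoint of
the interval in which it was chosen. Thus $\eta_1$ is an interior local minimum
and $\eta_2$ is an interior local maximum.

Each of the last two inequalities in \eqref{bad} now holds at all slightly
earlier times. If it is strict, this follows by continuity, and if it is an
equality, it follows from \eqref{ext}. This contradicts the minimality of $t$.
\end{proof}

Given $\eta\in(0,M)$, take $L=L_0+\bar P/\eta$. We claim that
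$p(t,\eta)<2Le^{Kt}$. If $L\ge n$, this follows from \eqref{bounds}. If $L<n$
and the claim failed, the lemma would give $P(t,\eta)>L\eta\ge\bar P$, which is
false. The reflection $\eta\mapsto M-\eta$ preserves the form of \eqref{init}
and \eqref{Pn}, so we conclude that
\begin{equation}\label{grad}
-\frac C{M-\eta}\le p(t,\eta)\le\frac C\eta .
\end{equation}

\step{4}{The flux near the boundary}
Let $q=P_t=k(P)(z_\eta+a)$. We differentiate \eqref{Pn} in time and use
$k'(P)/k(P)=\gamma/P$ to get
\[
q_t=k(P)\big(\Phi_n'(p)\,q_\eta\big)_\eta+\frac\gamma P\,q^2,\qquad
q_\eta(t,0)=q_\eta(t,M)=0 .
\]
Suppose that $tq$ has a negative minimum over $[0,T]\times[0,M]$. At the
minimum point we have $t>0$, $(tq)_t\le0$, $q_\eta=0$ and $q_{\eta\eta}\ge0$.
If the point is on the lateral boundary, the last two relations follow from the
Neumann condition and Taylor's formula. Hence $0\ge q+\gamma tq^2/P$ there,
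that is, $tq\ge-P/\gamma$. In every case, then, $q\ge-\bar P/t$ for $t>0$, and
\[
z_\eta=\frac q{k(P)}-a\ge-\frac{\bar P}{k(\delta)\,t}-a\ge-\frac Ct .
\]
Integrating from either end of the interval, we find
\begin{equation}\label{flux}
\Phi_n(n)-\frac{C\eta}t\le z(t,\eta)\le-\Phi_n(n)+\frac{C(M-\eta)}t .
\end{equation}

\step{5}{Conclusion}
It remains to apply linear interior estimates. The bounds in this step are
local and independent of $n$, and $\HH^\theta$, $\HH^{2+\theta}$ are the
parabolic H\"older spaces, with an exponent $\theta$ that may decrease from
line to line.

By \eqref{bounds} and \eqref{grad}, $v$ is locally Lipschitz in $\eta$. Since
$v_t=-z_\eta-a$ and $|z|<c$, the mean of $v$ over an interval $I$ changes by at
most $(2c/|I|+a)|t-s|$ between times $s$ and $t$. The choice $|I|=|t-s|^{1/2}$
shows that $v$ and $P$ are bounded in $\HH^\theta$ on compact subsets of
$[0,T]\times(0,M)$.

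On compact subsets of $(0,T)\times(0,M)$, the coefficient $A$ lies between two
positive constants. Estimate (B1), applied to \eqref{p}, bounds $p$, and hence
$A$, in $\HH^\theta$. Then (B2), applied to \eqref{Pn}, bounds $P$ in
$\HH^{2+\theta}$. Next,
\[
z_t=Az_{\eta\eta}+b\,(z_\eta+a),\qquad b=k'(P)\,p\,\Phi_n'(p),
\]
where $b$ and $z_\eta=\Phi_n'(p)P_{\eta\eta}$ are bounded in $\HH^\theta$. So
(B2) bounds $z$ in $\HH^{2+\theta}$. In particular $p_t=z_t/\Phi_n'(p)$, $A_t$
and $b_t$ are bounded. Differentiating the last equation in $t$ and applying
(B3) to $z_t$, we bound $z_{t\eta}$ in $\HH^\theta$. Thus $v_{\eta\eta}$,
$v_{t\eta}=-z_{\eta\eta}$ and $v_{tt}=-z_{t\eta}$ are all bounded in
$\HH^\theta$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in
$[0,T]\times(0,M)$ and in $C^2_{\rm loc}((0,T)\times(0,M))$. The limit solves
\eqref{d} with datum $v_0$. Estimates \eqref{low}, \eqref{bounds} and
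\eqref{grad} give \eqref{e1}, and \eqref{flux} gives \eqref{e2}. If $\Phi$ is
smooth, iterating the Schauder estimates shows that $v$ is smooth.
\end{proof}

\begin{remark}
We record two consequences for the next section. Set $z(t,0)=c$ and
$z(t,M)=-c$, as \eqref{e2} allows. Integrating $v_t=-z_\eta-a$ and using
dominated convergence, we get
\begin{equation}\label{mass}
\int_0^\eta\big(v(t,s)-v_0(s)\big)\,ds=\int_0^t\big(c-z(r,\eta)-a\eta\big)\,dr,
\qquad (t,\eta)\in[0,T]\times[0,M].
\end{equation}
Moreover, \eqref{e1} gives $|v_\eta|\le4C/M-v_\eta$ on $(0,M/2)$ and
$|v_\eta|\le4C/M+v_\eta$ on $(M/2,M)$. Since $v$ is bounded,
\begin{equation}\label{bv}
\sup_{0<t<T}\int_0^M|v_\eta(t,\eta)|\,d\eta<\infty .
\end{equation}
\end{remark}

\begin{remark}
Hypothesis \eqref{H2} was used only to make $h$ finite and small. It cannot be
dropped from Theorem \ref{dual}. Indeed, \eqref{e2} gives
$P_\eta\ge g(c-C\eta/t)$ for small $\eta$, and $P$ is bounded, so $g$ must be
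integrable near $c$.
\end{remark}

\section{Moving fronts and Rankine--Hugoniot conditions}

We now undo the change of variables.

\subsection{Distributional solutions with two fronts}

Let $Q_T=(0,T)\times\R$, let $\sigma_-<\sigma_+$ belong to $C^1[0,T]$, and let
$\Sigma=\{(t,\sigma_\pm(t)):0\le t\le T\}$. Consider a bounded function $u\ge0$
that vanishes outside the region between these two curves, and let $u_x$ denote
its derivative inside that region. Since \eqref{s} determines $S_x$ only up to
a function of time, a normalization is needed. We take the one used in the
construction of \cite[Section 3]{ACS}, which amounts to
$S(t,\sigma_-(t))=S(t,\sigma_+(t))$:
\begin{equation}\label{S}
S_x=\bar\mu(t)-\mu(t,x),\qquad \mu(t,x)=\int_{-\infty}^xu(t,s)\,ds,\qquad
\bar\mu=\frac1{\sigma_+-\sigma_-}\int_{\sigma_-}^{\sigma_+}\mu\,dx .
\end{equation}
We call $u$ a distributional solution of \eqref{s} with two fronts and datum
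$u_0$ if $u_x$ is integrable and, for all $\psi\in C_c^1([0,T)\times\R)$,
\begin{equation}\label{weak}
\iint_{Q_T}u\Big(\psi_t-\big[\Phi(u^{m-1}u_x)-aS_x\big]\psi_x\Big)\,dx\,dt
+\int_\R u_0\,\psi(0,\cdot)\,dx=0 .
\end{equation}

\begin{theorem}\label{fronts}
Let $u_0\in W^{1,\infty}(\xi_-,\xi_+)$ have a positive infimum and mass $M$,
and extend it by zero to $\R$. There exist $T>0$ and a distributional solution
\[
u\in C^2(Q_T\setminus\Sigma)\cap C(\overline{Q_T}\setminus\Sigma)
\]
of \eqref{s} with two fronts and $u(0,\cdot)=u_0$. It is bounded away from zero
between the fronts, which satisfy $\sigma_\pm(0)=\xi_\pm$ and
\begin{equation}\label{rh}
\sigma_-'=-c+a\bar\mu,\qquad \sigma_+'=c-a(M-\bar\mu).
\end{equation}
For every $t\in(0,T)$, $u_x(t,x)\to\mp\infty$ as $x\to\sigma_\pm(t)$ from
inside the support.
\end{theorem}

\begin{proof}
Define $\varphi_0$ by $\int_{\xi_-}^{\varphi_0(\eta)}u_0\,dx=\eta$. Theorem
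\ref{dual} applies to $v_0=\varphi_0'=1/u_0(\varphi_0)$ and provides $T$ and
$v$. By \eqref{mass},
\begin{equation}\label{ell}
\ell(t):=\int_0^Mv(t,\eta)\,d\eta=\xi_+-\xi_-+(2c-aM)\,t .
\end{equation}
Let $\nu(t)=\ell(t)^{-1}\int_0^M\eta\,v\,d\eta$. Integrating \eqref{mass} in
$\eta$, and recalling that $z$ is bounded and continuous, we see that
$\nu\in C[0,T]\cap C^1(0,T)$. Set
\[
\varphi(t,\eta)=\xi_-+\int_0^t(a\nu-c)\,dr+\int_0^\eta v(t,s)\,ds,
\]
and $\sigma_-=\varphi(\cdot,0)$, $\sigma_+=\varphi(\cdot,M)=\sigma_-+\ell$.
Then $\varphi(0,\cdot)=\varphi_0$ and, by \eqref{mass},
\begin{equation}\label{phi}
\varphi_\eta=v,\qquad \varphi_t=-z+a(\nu-\eta).
\end{equation}
Thus $\varphi$ is continuous on $[0,T]\times[0,M]$, strictly increasing in
$\eta$, and $C^2$ in the interior. Define $u(t,\varphi(t,\eta))=1/v(t,\eta)$
between the fronts and $u=0$ elsewhere. The bounds on $v$ and the inverse
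function theorem give the stated bounds and regularity of $u$.

Under the substitution $x=\varphi(t,\eta)$ we have $u\,dx=d\eta$. Hence
$\mu=\eta$, $\bar\mu=\nu$ and $u^{m-1}u_x=p$. Now \eqref{rh} follows from the
definition of $\sigma_\pm$, the infinite slopes from \eqref{e2}, and the
integrability of $u_x$ from \eqref{bv}, because $|u_x|\,dx=v^{-2}|v_\eta|\,d\eta$.
Finally, \eqref{phi} reads $\varphi_t=-\Phi(u^{m-1}u_x)+aS_x$. The left-hand
side of \eqref{weak} is therefore
\[
\int_0^M\Big(\int_0^T\frac d{dt}\,\psi\big(t,\varphi(t,\eta)\big)\,dt
+\psi\big(0,\varphi_0(\eta)\big)\Big)\,d\eta=0 .\qedhere
\]
\end{proof}

\subsection{Length of the support and time of existence}

By \eqref{ell}, the support grows, keeps its length or shrinks according to
whether $aM$ is smaller than, equal to or larger than $2c$. The next remark,
which is not needed for the proofs above, shows that the first regime need not
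last.

\begin{remark}
The statement of \cite[Theorem 2.1]{ACS} does not specify the time of
existence. The value $\sigma_1/a$ that appears in its proof cannot be reached
in general.

To see this, let $m>0$ and $aM\le c$. Let $v$ be a positive classical solution
of \eqref{d}--\eqref{cc} on $[0,T)$ with datum $v_0$, bounded on
$[0,T']\times(0,M)$ for each $T'<T$. Put $W=\beta(t)\,\eta(M-\eta)$, where
$\beta'=-\kappa\beta^{1+\gamma}$ and $\beta(0)>0$ is so small that
$W(0,\cdot)<\min P_0$. A first contact between $P$ and $W$ would be interior
and would satisfy $P_t\le W_t$. But at such a point \eqref{P} gives
\[
P_t>-2\beta\,k(W)\max_{|y|\le M\beta(0)}\Phi'(y)\ge W_t
\]
if $\kappa$ is large, because $\gamma>1$. Hence $P>W$. Since
$(\eta(M-\eta))^{-1/(m+1)}$ is integrable, it follows that
$\ell(t)\le C(1+t)^{1/(m+2)}$, with $C$ independent of $a$. On the other hand,
$\ell(t)\ge ct$ by \eqref{ell}. So $T$ is bounded independently of $a$, whereas
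$\sigma_1/a\to\infty$ as $a\to0$. This agrees with the disappearance of jumps
in finite time that was proved in \cite{CCCSS} for the porous-media flux
without chemotaxis.
\end{remark}

\section*{Appendix: Classical results on uniformly parabolic equations}

We write $\HH^\theta$ for the functions that are H\"older continuous with
exponent $\theta$ in $\eta$ and $\theta/2$ in $t$. We write $\HH^{2+\theta}$
for those $y$ such that $y,y_\eta,y_{\eta\eta},y_t\in\HH^\theta$.

\medskip\noindent
(A) {\em Let $A,B\in C^\infty(\R^2)$ be constant outside a compact set, with
$A>0$, and let $f\in C^\infty[0,M]$. For every $T>0$, the problem
\[
y_t=A(y,y_\eta)\,y_{\eta\eta}+B(y,y_\eta),\quad
y_\eta(t,0)=f'(0),\quad y_\eta(t,M)=f'(M),\quad y(0,\cdot)=f
\]
has a solution in
$\HH^{2+\theta}([0,T]\times[0,M])\cap C^\infty((0,T]\times[0,M])$ for some
$\theta\in(0,1)$.}

\smallskip
For existence see \cite[Theorem 13.24]{Li}, which also serves for the
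approximate problems in \cite{CCM,CCCSS,ACS}. Smoothness for $t>0$ follows from
the linear Schauder theory \cite[Chapter IV]{LSU}.

\medskip\noindent
(B) {\em Let $y$ be smooth in an open rectangle $Q$, let $Q'\Subset Q$, and let
$A,b,F$ be functions on $Q$. Suppose that $|y|,|b|,|F|\le C_0$ and
$1/C_0\le A\le C_0$. Then the following bounds hold, with constants and an
exponent $\theta'\in(0,1)$ that depend only on $C_0$, $\theta\in(0,1)$, $Q$ and
$Q'$.}
\begin{itemize}
\item[(B1)] {\em If $y_t=(Ay_\eta+F)_\eta$, then $y$ is bounded in
$\HH^{\theta'}(Q')$.}
\item[(B2)] {\em If $y_t=Ay_{\eta\eta}+F$, and the norms of $A$ and $F$ in
$\HH^\theta(Q)$ are at most $C_0$, then $y$ is bounded in $\HH^{2+\theta}(Q')$.}
\item[(B3)] {\em If $y_t=Ay_{\eta\eta}+by_\eta+F$, and the norm of $A$ in
$\HH^\theta(Q)$ is at most $C_0$, then $y_\eta$ is bounded in
$\HH^{\theta'}(Q')$.}
\end{itemize}
These are the De Giorgi--Nash estimate \cite[Chapter III, \S10]{LSU}, the
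interior Schauder estimate \cite[Chapter IV, \S10]{LSU}, and the interior
$W^{2,1}_s$ estimate for large $s$ combined with the Sobolev embedding
\cite[Chapter IV, \S\S9--10, and Chapter II, \S3]{LSU}.

\end{document}
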